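\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stable Matching with Peer-Dependent Preferences:\\ Sharp Bounds for Continuum and Finite Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound how far a matching market must be from stability when students care about their peers. Every continuum economy has a matching whose mass of blocking students is at most the mass of students whose strict preferences can be reversed by an infinitesimal change in peer composition. This generalizes Leshno's existence theorem. Every economy with $n$ students and Lipschitz utilities has a matching that respects capacities exactly and in which no student gains more than $O(1/n)$ by blocking. No sampling or regularity condition is needed. The constant depends only on the Lipschitz constant and on the Euclidean length of a student's attribute vector, and not on the number of colleges or attributes. Both bounds are sharp, the second up to a universal factor. The proof extends the Koml\'os bound of Guo, Fang, and Lu to assignments with exact capacities.
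\end{abstract}

\newpage

\section{Introduction}

\begin{verse}
{\small ``Nobody goes there anymore. It's too crowded.''}
\end{verse}
\begin{flushright}
{\small -- attributed to Yogi Berra}
\end{flushright}

Families choose schools partly for the other students who attend them \citep{APSW}, and structural models of school choice now let demand respond to enrollment \citep{EJS,Allende}. Such preferences can rule out stable matchings. A researcher who uses stability to predict outcomes therefore needs to know how nearly stability can be attained in the market at hand.

\citet{Leshno} gives two answers in a model where preferences depend on statistics of the students assigned to each college. His main theorem is that a continuum economy has a stable matching under \emph{diversity of preferences}, which requires that few students reorder the colleges when the statistics move slightly. His second theorem concerns finite economies sampled from a continuum economy. If demand has an invertible derivative at an equilibrium and utilities are locally Lipschitz, then for each $\varepsilon>0$ a large enough sample has an $\varepsilon$-stable matching with high probability. The theorem gives no rate, and its argument passes through sampling errors of order $n^{-1/2}$ with the number of colleges held fixed.

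We prove quantitative results in both settings that apply to every economy. In the continuum, let $\kappa(s)$ be the mass of students for whom an infinitesimal change in the statistics $s$ can reverse a strict preference. Theorem~\ref{thm:continuum} shows that some matching, with statistics $s$, has a mass of at most $\kappa(s)$ blocking students. Diversity implies $\kappa\equiv0$. So does continuity of utilities, and so does any mixture of the two. The bound cannot be multiplied by any constant smaller than one.

Our main result concerns finite economies. Suppose there are $n$ students, each with an attribute vector of Euclidean length at most $M_2$, and suppose utilities are $\alpha$-Lipschitz in the statistics. Theorem~\ref{thm:finite} shows that there is always a matching that respects every capacity and in which no student gains more than
\[
3000\,\alpha M_2/n
\]
by blocking. The economy need not be large, sampled, or close to a regular limit. The numbers of colleges and of attributes do not appear, so the bound remains informative in a city with many small schools. If there are $L$ attributes, each bounded by $M$, the bound is $O(\alpha M\sqrt L/n)$. Theorem~\ref{thm:lower} shows that this is the exact order of the worst case, even for linear utilities. The rate $1/n$ cannot be improved for sampled economies either.

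The proof computes a fractional equilibrium of the finite economy itself and then rounds it. The rounding must keep every full college exactly full, since one vacant seat can create a blocking pair with a large gain. It must also keep the composition of all colleges nearly unchanged at once. Lemma~\ref{lem:round} shows that the two requirements are compatible.

\subsubsection*{Related literature}

\citet{ST96} show that externalities can prevent the existence of a stable matching in a finite market. \citet{PY} restore existence under a substitutes condition, and \citet{FH} do so for aggregate externalities that respond little to any one agent. \citet{Cox} study peer preferences in centralized admissions. We place no restriction on the direction or heterogeneity of peer effects.

Our model is that of \citet{Leshno}, which builds on the cutoffs of \citet{AL}. Existence in a continuum with continuous externalities is known from \citet{GK} and \citet{CL23,CL24}, in models that are more general than ours in other respects. Theorem~\ref{thm:continuum} covers the continuous and the diverse case by one condition, and gives a bound when the condition fails. Its proof mixes the preferences held at nearby statistics, in the spirit of \citet{SZ}.

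\citet{CKK} obtain approximately stable matchings in large finite markets with complementarities by approximating a continuum economy. Rounding a fractional stable matching is the method of \citet{NV}, and more recently of \citet{SNL}; those papers adjust capacities, whereas we keep them fixed. Related bounds for pure approximate equilibria of anonymous games, which have no capacities or priorities, are due to \citet{DP} and \citet{AS}. Our lower bound adapts the switching-game construction of \citet{AS}.

Lemma~\ref{lem:round} belongs to discrepancy theory. For a single attribute it follows from the slot construction of \citet{ST93}, and the counting method of \citet{BF} gives an error linear in $L$. A bound in terms of $M_2$ alone contains the Koml\'os conjecture, which was recently proved by \citet{GFLa}. We rely on their second proof \citep{GFLb}, which builds on \citet{BJ} and \citet{GuK}. The barriers, the removal of dominant entries, the weighted Gram matrix with its diagonal term, and the curvature estimate in our appendix all follow that proof. We control the Gram matrix through its resolvent, as do \citet{AC}. What we add is a version in which each college uses at most half of its own degrees of freedom, so that the colleges can be rounded together subject to the assignment constraints. \citet{Bansal} uses the slack in iterated rounding in a similar way to obtain concentration bounds. \citet{AkS} preserve exact quotas on disjoint groups; here the constraints of students and of colleges overlap.

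\subsubsection*{Organization of the Paper}

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:cutoffs} constructs fractional equilibria. Section~\ref{sec:continuum} treats continuum economies. Section~\ref{sec:finite} gives the upper and lower bounds for finite economies, and Section~\ref{sec:empirical} applies them to linear random-utility models. Section~\ref{sec:conclusion} concludes. Proofs and calculations are in the appendices.

\section{Matching with Peer-Dependent Preferences}\label{sec:model}

There is a finite set $\C$ of $J$ colleges, and college $c$ has capacity $q_c\ge0$. A student's options are $\A=\C\cup\{\phi\}$, where $\phi$ stands for remaining unmatched. Students are distributed according to a probability measure $\eta$ on a type space $\Theta$. Student $\theta$ has a priority $r_c^\theta\in[0,1]$ at each college and attributes $\chi^\theta\in\X$. The set $\X\subset\R^L$ is compact and convex and contains $0$. We write
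\[
M=\max_{x\in\X}\|x\|_\infty,\qquad M_2=\max_{x\in\X}\|x\|_2\le M\sqrt L .
\]

A \emph{matching} is a measurable map $\mu:\Theta\to\A$, and $\mu(c)$ denotes the set of students assigned to $c$. It is \emph{feasible} if $\eta(\mu(c))\le q_c$ for all $c$. Its \emph{statistics} $\sigma(\mu)\in\X^\C$ are
\[
\sigma_c(\mu)=\int_{\mu(c)}\chi^\theta\,d\eta .
\]
Student $\theta$ has utility $u^\theta(a;s)\in\R$ for option $a$ when the statistics are $s\in\X^\C$. Priorities, attributes, and utilities are measurable in $\theta$, and the dependence on $s$ is arbitrary. We let $\succ^{\theta|s}$ be the strict ranking of $\A$ obtained from $u^\theta(\cdot\,;s)$ by breaking ties in a fixed order.\footnote{Ranking $\phi$ last gives the convention of \citet{Leshno} that all colleges are acceptable. We do not impose his right-continuity normalization, whose purpose is to select among matchings that agree almost everywhere.}

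A \emph{continuum economy} is one that satisfies the following assumption.

\begin{assumption}\label{ass:strict}
For every college $c$, the distribution of $r_c^\theta$ has no atoms.
\end{assumption}

A \emph{finite economy} has $n$ students $i=1,\dots,n$, each of mass $1/n$. Their priorities at each college are distinct, and each $nq_c$ is an integer, the number of seats at $c$. A \emph{sampled economy} consists of $n$ independent draws from a continuum economy, with $\lfloor nq_c\rfloor$ seats at $c$. It is almost surely a finite economy.

\begin{defn}
Option $a$ is \emph{available} to $\theta$ at $\mu$ if $a=\phi$, or $\eta(\mu(a))<q_a$, or some student in $\mu(a)$ has lower priority at $a$ than $\theta$. Student $\theta$ \emph{blocks} $\mu$ if for some available $a$ her \emph{gain}
\[
u^\theta\bigl(a;\sigma(\mu)\bigr)-u^\theta\bigl(\mu(\theta);\sigma(\mu)\bigr)
\]
is positive. A feasible matching is \emph{stable} if no student blocks it, and \emph{$\varepsilon$-stable} if every gain is less than $\varepsilon$.
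\end{defn}

\section{Cutoffs and Fractional Matchings}\label{sec:cutoffs}

Cutoffs $P\in[0,1]^\C$ give student $\theta$ the budget set $B^\theta(P)=\{\phi\}\cup\{c: r_c^\theta\ge P_c\}$. Her demand $D^\theta(P,t)$ is the best element of this set under $\succ^{\theta|t}$. \citet{Leshno} characterizes stable matchings by pairs $(P,s)$ at which demand clears the market and reproduces the statistics $s$.

Such a pair need not exist, because demand may jump with $s$. The next lemma shows that one always exists if students may randomize over the rankings they would hold at nearby statistics.

\begin{lem}\label{lem:frac}
Consider a continuum economy and $\delta>0$. There are cutoffs $P$, statistics $s$, a finite set $S\subset\X^\C$ of points with $\|t-s\|_\infty<\delta$, and positive weights $(\lambda_t)_{t\in S}$ summing to one, such that
\begin{equation}\label{eq:x}
x_a(\theta)=\sum_{t\in S}\lambda_t\,\one\{D^\theta(P,t)=a\}
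\end{equation}
satisfies the following for every college $c$:
\begin{enumerate}
\item[(i)] Market clearing: $\int x_c\,d\eta\le q_c$, with equality if $P_c>0$.
\item[(ii)] Rational expectations: $\int\chi^\theta x_c(\theta)\,d\eta=s_c$.
\end{enumerate}
\end{lem}

Both of our existence theorems turn this fractional matching into a matching. In the continuum this costs nothing. In a finite economy it costs a rounding error.

\section{Existence of Stable Matchings}\label{sec:continuum}

\emph{Diversity of preferences} is the condition that, for every $s$, the mass of $\{\theta:\,\succ^{\theta|t}\neq\,\succ^{\theta|s}\}$ tends to zero as $t\to s$. It can fail for a harmless reason.

\begin{example}\label{ex:mixed}
There are two colleges of capacity $1$, and all students have $\chi^\theta=1$, so $s_{c_1}$ is the enrollment of $c_1$. Everyone has utility $0$ for $c_2$ and $-2$ for $\phi$. Half of the students have utility $1/2-s_{c_1}$ for $c_1$. Each of the others has a threshold $\gamma^\theta$, uniform on $[0,1]$, and her utility for $c_1$ is $1$ if $s_{c_1}<\gamma^\theta$ and $-1$ otherwise.
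\end{example}

The first group violates diversity at $s_{c_1}=1/2$, and the second has discontinuous utilities. Yet it is stable to assign to $c_1$ half of the first group and those in the second with $\gamma^\theta>1/2$. The first group changes its ranking all at once, but it does so at a point where it is indifferent. This suggests counting only reversals of strict preferences.

\begin{defn}
Let $R(s,t)$ be the set of students $\theta$ for whom there are options $a,b$ with $u^\theta(b;s)>u^\theta(a;s)$ and $a\succ^{\theta|t}b$. The \emph{reversal mass} at $s$ is
\[
\kappa(s)=\lim_{\delta\downarrow0}\ \sup_{\|t-s\|_\infty<\delta}\eta\bigl(R(s,t)\bigr).
\]
\end{defn}

\begin{thm}\label{thm:continuum}
Every continuum economy has a feasible matching $\mu$ such that the students who block $\mu$ have mass at most $\kappa(\sigma(\mu))$, and such that $\mu$ is stable if $\kappa(\sigma(\mu))=0$.
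\end{thm}

\begin{cor}\label{cor:mix}
Suppose the students of a continuum economy can be divided into two measurable groups, possibly empty, so that the first satisfies diversity of preferences and the second has utilities continuous in $s$. Then a stable matching exists.
\end{cor}

To see this, take $t_j\to s$. In the first group, a student in $R(s,t_j)$ has different rankings at $s$ and $t_j$, and the mass of such students vanishes. Each student in the second group lies outside $R(s,t_j)$ for large $j$, so dominated convergence applies. Hence $\kappa\equiv0$. With the second group empty, Corollary~\ref{cor:mix} is Theorem 1 of \citet{Leshno}.

The bound in Theorem~\ref{thm:continuum} is sharp.

\begin{example}\label{ex:sharp}
There are $J\ge2$ colleges of capacity $2$, and $\X=[0,1]$. A mass $m$ of students has $\chi^\theta=1$. They have utility $1$ for the college with the smallest $s_c$, with ties resolved by index, and $0$ for every other option. The remaining students have $\chi^\theta=0$ and preferences that do not depend on $s$.
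\end{example}

Here $\kappa\le m$ everywhere. In any matching, the college with the smallest $s_c$ holds a mass of at most $m/J$ of the first group, and the rest of that group blocks. The blocking mass is thus at least $(1-1/J)m$. As $J$ is arbitrary, $\kappa$ cannot be replaced by a smaller multiple of itself.

\section{Approximate Stability in Finite Economies}\label{sec:finite}

Following \citet{Leshno}, say that utilities are \emph{$\alpha$ peer-smooth} if
\[
|u^\theta(a;s)-u^\theta(a;t)|\le\alpha\|s-t\|_\infty\qquad\text{for all }\theta,a,s,t.
\]
Define
\[
\rho=\min\{1500\,M_2,\ (2L+1)M\}.
\]
The second term is the smaller one when there are few attributes. The first does not depend on $L$.

\begin{thm}\label{thm:finite}
Consider any finite economy with $n$ students.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there are a feasible matching $\mu$ and statistics $s^1,\dots,s^n$ with $\|s^i-\sigma(\mu)\|_\infty\le\rho/n+\delta$ such that $u^i(\mu(i);s^i)\ge u^i(a;s^i)$ for every student $i$ and every option $a$ available to her.
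\item[(ii)] If utilities are $\alpha$ peer-smooth, there is a feasible matching in which every gain is at most
\[
\frac{2\alpha\rho}{n}\ \le\ \frac{3000\,\alpha M_2}{n}\ \le\ \frac{3000\,\alpha M\sqrt L}{n}.
\]
\end{enumerate}
\end{thm}

Part (i) assumes nothing about preferences. It says that some matching is exactly stable if each student may slightly misperceive the composition of the colleges. Part (ii) gives an $\varepsilon$-stable matching whenever $n>2\alpha\rho/\varepsilon$. In particular, this holds for every realization of a sampled economy, with no condition on the derivative of demand.

The absence of $J$ matters when colleges are small relative to the market. Suppose every college has at least $Q$ seats, and utilities are $\beta$-Lipschitz in the per-seat averages $s_c/q_c$. Then we may take $\alpha=\beta n/Q$, and gains are at most $2\beta\rho/Q$ however many students and colleges there are. The absence of $L$ matters when attributes are finely classified. If each student is described by indicators for $k$ categorical variables, then $M_2\le\sqrt k$ however many categories there are.

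The theorem rests on the following lemma.

\begin{lem}\label{lem:round}
Let $\chi^1,\dots,\chi^n\in\X$, and let $(x_{ia})$ be a nonnegative $n\times|\A|$ matrix with row sums $1$ and column sums $\ell_a$. There is a map $\mu:\{1,\dots,n\}\to\A$ such that, for all $i$ and $a$:
\begin{enumerate}
\item[(i)] $x_{i\mu(i)}>0$;
\item[(ii)] $|\mu(a)|\le\lceil\ell_a\rceil$, with equality if $\ell_a$ is an integer;
\item[(iii)] $\bigl\|\sum_{i\in\mu(a)}\chi^i-\sum_ix_{ia}\chi^i\bigr\|_\infty\le\rho$.
\end{enumerate}
\end{lem}

Properties (i) and (ii) ensure that rounding makes no option available to a student that was outside her budget set. Property (iii) ensures that it barely changes her utilities.

\begin{rem*}
A student might evaluate a college at the statistics that would result from her move, including the removal of a student she displaces. This changes the statistics by at most $2M/n$, and so adds at most $2\alpha M/n$ to the bound in Theorem~\ref{thm:finite}(ii).
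\end{rem*}

\subsection{Optimality of the bound}

\begin{thm}\label{thm:lower}
Let $J\ge2$ and $n\ge L\ge1$. There are finite economies with $n$ students, $J$ colleges, $L$ attributes, and utilities that are affine in $s$ and $1$ peer-smooth, as follows.
\begin{enumerate}
\item[(i)] In one, $M_2=1$ and every matching gives some student a gain of at least $1/n$.
\item[(ii)] In another, $M=1$ and every matching gives some student a gain of at least $\sqrt L/(400n)$.
\end{enumerate}
\end{thm}

By rescaling, the worst-case gain is of exact order $\alpha M_2/n$ when attributes are bounded in Euclidean norm. It is of exact order $\alpha M\sqrt L/n$ when they are bounded coordinate by coordinate. Sampling does not improve the rate in $n$.

\begin{example}\label{ex:sampled}
There are two colleges of capacity $1$. Students have $\chi^\theta=1$, and their utilities are $\zeta^\theta-s_{c_1}$ for $c_1$, $0$ for $c_2$, and $-2$ for $\phi$. The taste $\zeta^\theta$ is uniform on $[0,1]$.
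\end{example}

This economy satisfies diversity and is $1$ peer-smooth. Appendix~\ref{app:calc} shows that, with probability at least $1/4-o(1)$, a sample of $n$ students has no $1/(4n)$-stable matching.

\section{Stable Matching in Common Empirical Specifications}\label{sec:empirical}

Consider the linear random-utility model
\[
u^\theta(c;s)=g_c^\theta+\beta^\theta\cdot s_c+\xi_c^\theta,\qquad u^\theta(\phi;s)=0,
\]
where $g^\theta$ is intrinsic value, $\beta^\theta$ is the taste for peers, and $\xi^\theta$ is a vector of taste shocks. Theorem 3 of \citet{Leshno} uses independent shocks with a bounded density to obtain existence, and an invertibility condition to obtain approximate stability. Neither is needed for those conclusions. The shocks do yield a further one: almost nobody has anything to gain.

\begin{thm}\label{thm:linear}
Consider a continuum economy with linear random utilities.
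\begin{enumerate}
\item[(i)] It has a stable matching, whatever the distribution of types.
\item[(ii)] If $\|\beta^\theta\|_1\le\alpha$ for all $\theta$, then almost surely a sampled economy with $n$ students has a feasible matching in which every gain is at most $2\alpha\rho/n$.
\item[(iii)] Suppose also that the shocks $\xi_c^\theta$ are independent across colleges, independent of $(g^\theta,\beta^\theta)$, and have bounded densities. Then for large $n$, with probability at least $1-1/n$, every matching as in (ii) is blocked by at most $(JL+2)\log n/\log\log n$ students.
\end{enumerate}
\end{thm}

\section{Conclusion}\label{sec:conclusion}

In a continuum, peer effects force instability only to the extent that students reverse strict preferences simultaneously. In a finite market with smooth utilities, the gain from blocking can be held to a constant multiple of the effect that one student's attributes can have on another's utility, measured by $\alpha M_2/n$. This is true of every market, whatever its size or number of colleges.

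The results have limits. The constant $1500$ is not optimized, and the fixed-point step gives no efficient algorithm. The condition $\kappa\equiv0$ is sufficient for existence, but a particular economy may have a stable matching without it. Finally, Theorem 2 of \citet{Leshno} needs smoothness only at one equilibrium and places the approximately stable matching near that equilibrium. Our Theorem~\ref{thm:finite}(ii) assumes smoothness everywhere and does not select among equilibria, so it does not replace that part of his result.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{Existence in Continuum Economies}

By Assumption~\ref{ass:strict},
\begin{equation}\label{eq:budget}
\eta\{\theta:B^\theta(P')\ne B^\theta(P)\}\to0\quad\text{as }P'\to P .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Cover $\X^\C$ by finitely many open $\delta$-balls with centers $t\in\X^\C$. Let $\lambda_t(s)$ be proportional to $\max\{\delta-\|s-t\|_\infty,0\}$, normalized to sum to one. For each $(P,s)$, define $x$ by \eqref{eq:x} with these weights. By \eqref{eq:budget}, each $x_a\in L^1(\eta)$ depends continuously on $(P,s)$. Hence the map
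\[
P_c\mapsto\min\Bigl\{1,\max\Bigl\{0,\ P_c+\int x_c\,d\eta-q_c\Bigr\}\Bigr\},\qquad
s_c\mapsto\int\chi^\theta x_c(\theta)\,d\eta
\]
is continuous. It sends $[0,1]^\C\times\X^\C$ to itself, because $\X$ is closed and convex and contains $0$. By Brouwer's theorem it has a fixed point, at which (ii) holds.

At the fixed point, $\int x_c\,d\eta<q_c$ forces $P_c=0$. Also, $\int x_c\,d\eta>q_c$ would force $P_c=1$ and hence $\int x_c\,d\eta=0$, a contradiction. This gives (i). Let $S$ be the set of centers with $\lambda_t(s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Apply Lemma~\ref{lem:frac} with $\delta=1/j$ to obtain $(P^j,s^j,x^j)$. Along a subsequence, $P^j\to P$, $s^j\to s$, and $x^j_a\to x_a$ weakly in $L^2(\eta)$ for each $a$. Then $x(\theta)$ is a probability vector for almost every $\theta$, and $(P,s,x)$ satisfies (i) and (ii) of the lemma. Define
\[
N_a=\{\theta:a\notin B^\theta(P)\},\qquad
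Z_a=\{\theta:u^\theta(b;s)>u^\theta(a;s)\text{ for some }b\in B^\theta(P)\}.
\]
Let $\Delta_j=\{\theta:B^\theta(P^j)\neq B^\theta(P)\}$. If $\theta\notin\Delta_j$ and $a=D^\theta(P^j,t)$, then $\theta\notin N_a$, and $\theta\in Z_a$ implies $\theta\in R(s,t)$. Therefore
\[
\sum_a\int_{N_a}x_a^j\,d\eta\le\eta(\Delta_j),\qquad
\sum_a\int_{Z_a}x_a^j\,d\eta\le\eta(\Delta_j)+\sup_{\|t-s^j\|_\infty<1/j}\eta(R(s,t)).
\]
By \eqref{eq:budget}, the limits satisfy $\sum_a\int_{N_a}x_a\,d\eta=0$ and $\sum_a\int_{Z_a}x_a\,d\eta\le\kappa(s)$.

We now use the theorem of \citet{DWW}: if $\eta$ is atomless, then for any finite family of integrable functions $f$ there is a measurable $\mu:\Theta\to\A$ with $\int_{\mu(a)}f\,d\eta=\int fx_a\,d\eta$ for all $a$ and all $f$ in the family. Assumption~\ref{ass:strict} makes $\eta$ atomless. Take the family to consist of the constant $1$, the coordinates of $\chi$, and the indicators of all $N_a$ and $Z_a$. Then $\mu$ is feasible, $\sigma(\mu)=s$, and every college with $P_c>0$ is full. The set $\{\theta:\theta\in N_{\mu(\theta)}\}$ is null, and $\{\theta:\theta\in Z_{\mu(\theta)}\}$ has mass at most $\kappa(s)$.

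Reassign each student in the first set to $D^\theta(P,s)$. If $\kappa(s)=0$, do the same for the second set. This changes neither enrollments nor statistics, and every student is now assigned within her budget set.

Suppose college $c$ is available to $\theta$. Either $c$ has a vacancy, so $P_c=0$, or $r_c^\theta>r_c^{\theta'}\ge P_c$ for some $\theta'\in\mu(c)$. In both cases $c\in B^\theta(P)$. Thus $\theta$ can block only if $\theta\in Z_{\mu(\theta)}$, and the theorem follows.
\end{proof}

\subsection{Rounding with Exact Capacities}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The number $n_0=\sum_a(\lceil\ell_a\rceil-\ell_a)$ is an integer. If it is positive, add $n_0$ dummy students with zero attributes, each with row $(\lceil\ell_a\rceil-\ell_a)/n_0$. The dummies have zero entries in the columns whose sums were already integers. It therefore suffices to treat a matrix with $N$ rows and integer column sums, and to round it while preserving all row sums, column sums, and integer entries.

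We round in stages. At the start of a stage, let $F_a$ be the set of rows in which column $a$ has a fractional entry, and let $d_a=|F_a|$. Call a compact set $K\subset[0,1]^F$ \emph{flexible} if, at every $y\in K\cap(0,1)^F$, there is a subspace $V\subset\R^F$ of codimension at most $|F|/2-1$ with the following property: for each $h\in V$, we have $y+th\in K$ whenever $|t|$ is small enough. In each stage some columns are \emph{guarded}. A guarded column $a$ is given a flexible set $K_a\subset[0,1]^{F_a}$ that contains its current fractional entries.

\paragraph{Claim 1.} \emph{If the matrix is not integral, its fractional entries can be moved within $[0,1]$ so that row and column sums are unchanged, each guarded column stays in $K_a$, and at least one more entry becomes an integer.}

\medskip
The matrices satisfying the first two requirements form a nonempty compact set. Choose one that maximizes the sum of squared entries, and suppose that all $d^*=\sum_ad_a$ fractional entries are still fractional.

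Consider directions $h\in\R^{d^*}$ that have zero row and column sums and lie, in each guarded column, in the subspace given by flexibility. A row or column that contains a fractional entry contains at least two, because its sum is an integer. So the rows impose at most $d^*/2$ equations. Column $a$ imposes at most $d_a/2$, whether or not it is guarded. One of these equations is redundant, since the row sums and the column sums have the same total. Hence there is a nonzero such $h$.

Small moves in both directions $\pm h$ are allowed, and one of them increases the sum of squares. This contradiction proves the claim.

\medskip
Each stage applies Claim 1 once, so after finitely many stages the matrix is integral. It remains to choose the sets $K_a$. We give one choice for each term in $\rho$.

\paragraph{The bound $(2L+1)M$.} Guard column $a$ while $d_a\ge2L+2$. Let $K_a$ consist of the points at which $\sum_ix_{ia}\chi^i$ has its current value. This imposes $L\le d_a/2-1$ linear equations, so $K_a$ is flexible. After the guard ends, at most $2L+1$ entries of the column change, each by at most $1$. The error is therefore at most $(2L+1)M$.

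\paragraph{The bound $1500M_2$.} We may assume $M_2=1$. Guard column $a$ while $d_a\ge32$. Fix a column, and write $y$, $F$, $d$ for its entries, fractional set, and number of fractional entries. The construction below adapts that of \citet{GFLb}.

For each of the $L$ attributes, take the vector in $\R^N$ that lists the students' values of that attribute, and also its negative. Call these $2L$ vectors $z_k$ \emph{tests}. They satisfy $\sum_kz_{ki}^2\le2$ for every $i$. We must show that $\langle z_k,y\rangle$ increases by at most $1500$ for each $k$.

Test $k$ has a \emph{tracked set} $T_k\subset F$, a \emph{mass} $m_k=\sum_{i\in T_k}z_{ki}^2$, and a \emph{tracked error} $e_k$. When $y$ moves by $\Delta y$ within a stage, $e_k$ changes by $\sum_{i\in T_k}z_{ki}\Delta y_i$. It does not change otherwise. Initially $T_k=F$, $e_k=0$, and the test is \emph{waiting}. At the start of each stage in which the column is guarded, we update as follows.
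\begin{enumerate}
\item Remove from each $T_k$ the coordinates that have become integers.
\item Any waiting test with $m_k\le16$ stops waiting.
\item For each test that is not waiting, as long as some $i\in T_k$ has $z_{ki}^2>10^{-4}m_k$, \emph{discard} that $i$ from $T_k$ and recompute $m_k$.
\end{enumerate}
A test that is not waiting is \emph{active} if $m_k>0$. If $m_k=0$, its tracked error never changes again.

For an active test, let $p_{ki}=z_{ki}^2/m_k$ for $i\in T_k$ and $p_{ki}=0$ otherwise. Thus $p_k$ is a probability vector with entries at most $10^{-4}$. Define
\[
\psi(m)=636-104\sqrt m,\qquad
w_k(y)=16\exp\Bigl(\frac{e_k(y)-\psi(m_k)}{\sqrt{m_k}}+50\sum_ip_{ki}(1-y_i^2)\Bigr),
\]
and note that $220\le\psi(m)\le636$ for $0\le m\le16$. Define the $N\times N$ matrix
\[
W(y)=\sum_{k\text{ active}}w_k(y)\,p_kp_k^\top+\frac1{100}\sum_{k\text{ waiting}}\diag\bigl(z_{ki}^2\,\one\{i\in T_k\}\bigr),
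\]
and let $\Phi(W)=\sum_{j\ge0}\one^\top W^j\one\in[0,\infty]$.

Every summand of $W$ is positive semidefinite, entrywise nonnegative, and supported on $F\times F$. By the Perron--Frobenius theorem, $W$ has a nonnegative unit eigenvector for the eigenvalue $\|W\|$, so $\one^\top W^j\one\ge\|W\|^j$. Hence $\Phi(W)$ is finite exactly when $\|W\|<1$, and then $\Phi(W)=\one^\top(I-W)^{-1}\one$. The two formulas for $\Phi$ show that it does not increase when a summand is replaced by another such matrix that is smaller, either entrywise or in the semidefinite order.

Let $K$ be the set of $y\in[0,1]^F$ such that
\[
e_k(y)=0\ \text{ for waiting }k,\qquad e_k(y)\le\psi(m_k)\ \text{ for active }k,\qquad\Phi(W(y))\le2N .
\]
This set is compact, since $\Phi(W(y))$ is a sum of nonnegative continuous functions and so is lower semicontinuous.

\paragraph{Claim 2.} \emph{After each update, the current point lies in $K$.}

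\medskip
Before the first update, $W$ is diagonal with entries at most $1/50$, so the conditions defining $K$ hold. Before any later update they hold by Claim 1. Tracked errors are unchanged by the update, and $\psi$ is positive and decreasing, so the conditions on the $e_k$ persist. For the condition on $\Phi$, we replace the summands of $W$ one at a time. The summand of a test that keeps waiting, or whose mass drops to zero, decreases entrywise. Two cases remain.

Suppose a waiting test becomes active with mass $m\le16$. Its tracked error is $0$. With $\omega=4/\sqrt m\ge1$,
\[
w_k\le16e^{50-55\omega}\le16e^{-5}\omega^{-2}=e^{-5}m\le m/100 .
\]
By Cauchy--Schwarz, $p_kp_k^\top\preceq\diag(p_k)$. So the new summand is below the old one in the semidefinite order.

Suppose an active test stays active and its mass falls from $m$ to $m'$. Since $e_k\le\psi(m)$, the first term in the exponent of $w_k$ falls by at least
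\[
\frac{\psi(m')-\psi(m)}{\sqrt{m'}}=104\Bigl(\sqrt{m/m'}-1\Bigr)\ge52\log(m/m').
\]
The entries of $p_k$ that remain tracked rise by $1-m'/m$ in total. So the second term rises by at most $50(1-m'/m)\le50\log(m/m')$. Hence $w_k/m_k^2$ does not increase. The entries of the summand are $w_kz_{ki}^2z_{kj}^2/m_k^2$ for $i,j\in T_k$, so none of them increases. This proves the claim.

\paragraph{Claim 3.} \emph{If $d\ge32$, then $K$ is flexible.}

\medskip
Fix $y\in K\cap(0,1)^F$, so that $\|W\|<1$. Below, sums over $k$ range over active tests. We have
\begin{equation}\label{eq:count}
\sum_kw_k\le\one_F^\top W\one_F\le d,\qquad\tr W\le10^{-4}d+d/50 .
\end{equation}
Let $v=(I-W)^{-1}\one$, whose entries are at least $1$, and let $\nu_k=\langle p_k,v\rangle\ge1$. For $i\in T_k$ put $g_{ki}=z_{ki}/\sqrt{m_k}-100p_{ki}y_i$, and put $g_{ki}=0$ otherwise. Since $\sqrt{p_{ki}}\le1/100$, we have $g_{ki}^2\le4p_{ki}$. For $h\in\R^F$,
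\[
w_k(y+th)=w_k(y)\exp\Bigl(t\langle g_k,h\rangle-50t^2\sum_ip_{ki}h_i^2\Bigr).
\]
Define the quadratic forms
\[
Q(h)=\sum_kw_k\nu_k^2\langle g_k,h\rangle^2,\qquad H(h)=\sum_iH_ih_i^2,\quad\text{where }H_i=\sum_kw_k\nu_k^2p_{ki}.
\]
Let primes denote derivatives in $t$ at $t=0$. Then
\[
W'v=\sum_kw_k\nu_k\langle g_k,h\rangle p_k,\qquad v^\top W''v=Q(h)-100H(h).
\]
For any unit vector $f$, Cauchy--Schwarz gives $\langle f,W'v\rangle^2\le Q(h)\sum_kw_k\langle p_k,f\rangle^2\le Q(h)\,f^\top Wf$. Hence $\|W'v\|_2^2\le Q(h)$.

Let $V$ be the subspace of directions $h$ that satisfy the following linear conditions.
\begin{enumerate}
\item[(a)] The tracked errors of waiting tests do not change. Waiting tests come in opposite pairs that give the same equation. Each has mass above $16$, and the masses, counted once per pair, sum to at most $d$. This is at most $d/16$ equations.
\item[(b)] The tracked errors of active tests with $e_k=\psi(m_k)$ do not change. These tests have $w_k\ge16$, so by \eqref{eq:count} this is at most $d/16$ equations.
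\item[(c)] The vector $W'v$ is orthogonal to the eigenvectors of $W$ with eigenvalue above $1/2$. By \eqref{eq:count} this is at most $2\tr W\le d/16$ equations.
\item[(d)] $v^\top W'v=0$. This is one equation.
\item[(e)] At most $d/4$ further equations, chosen so that $Q(h)\le16H(h)$.
\end{enumerate}
To choose the equations in (e), note that $Q$ involves only coordinates with $H_i>0$. In the variables $\sqrt{H_i}\,h_i$, the form $Q$ is positive semidefinite with diagonal entries at most $4$. So it has at most $d/4$ eigenvalues above $16$, and we require orthogonality to their eigenvectors.

The codimension of $V$ is at most $7d/16+1$, which is at most $d/2-1$ because $d\ge32$.

Let $h\in V$. By (a) and (b), the conditions on the tracked errors hold at $y+th$ for small $|t|$. If $H(h)=0$, then $h_i=0$ whenever $p_{ki}>0$ for some active $k$, so $W$ does not change with $t$. If $H(h)>0$, then $\Phi'=v^\top W'v=0$ by (d). By (c) and (e),
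\begin{align*}
\Phi''&=v^\top W''v+2(W'v)^\top(I-W)^{-1}(W'v)\\
&\le Q(h)-100H(h)+4\|W'v\|_2^2\ \le\ 5Q(h)-100H(h)\ \le\ -20H(h)<0 .
\end{align*}
In both cases $y+th\in K$ for small $|t|$, which proves the claim.

\paragraph{Claim 4.} \emph{Over all stages, $\langle z_k,y\rangle$ increases by at most $1467$.}

\medskip
The increase is the sum of three parts. The first is the tracked error when the guard ends, which is at most $636$. The second comes from later moves of the coordinates that are still tracked and fractional at that time. There are at most $31$ of them, so this part is at most $31$.

The third part comes from moves of coordinates after they are discarded. If discarding $i$ lowers the mass from $m$ to $m'$, then $|z_{ki}|>\sqrt m/100$, and so
\[
|z_{ki}|=\frac{m-m'}{|z_{ki}|}\le\frac{100(m-m')}{\sqrt m}\le200\bigl(\sqrt m-\sqrt{m'}\bigr).
\]
Masses never increase, and they are at most $16$ once discarding starts. The discarded coefficients therefore have absolute values summing to at most $800$. Each coordinate changes by at most $1$, so the third part is at most $800$. The total is $636+31+800=1467$, which proves the claim and the lemma.
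\end{proof}

\subsection{Approximate Stability in Finite Economies}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $k_c(i)\in\{0,\dots,n-1\}$ be the number of students with lower priority than $i$ at $c$. Replace each student $i$ by a mass $1/n$ of types $(i,\tau)$, with $\tau$ uniform on $[0,1)$. Type $(i,\tau)$ has the attributes and utilities of $i$, and has priority $(k_c(i)+\tau)/n$ at $c$. This is a continuum economy. Apply Lemma~\ref{lem:frac} to it, and set $x_{ia}=\int_0^1x_a(i,\tau)\,d\tau$. Then $\sum_ix_{ic}\le nq_c$, with equality if $P_c>0$, and $\sum_ix_{ic}\chi^i=ns_c$.

Let $\mu$ be given by Lemma~\ref{lem:round}. Since each $nq_c$ is an integer, $\mu$ is feasible and fills every college with $P_c>0$. Moreover, $\|\sigma(\mu)-s\|_\infty\le\rho/n$.

Suppose college $c$ is available to $i$. We show that $c$ is in the budget set of every type $(i,\tau)$. If $c$ has a vacancy, then $P_c=0$. Otherwise some $j\in\mu(c)$ has lower priority than $i$. Since $x_{jc}>0$, some type $(j,\tau')$ meets the cutoff $P_c$, and every type $(i,\tau)$ has higher priority than that type.

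Since $x_{i\mu(i)}>0$, there are $\tau$ and $t\in S$ with $D^{(i,\tau)}(P,t)=\mu(i)$. Set $s^i=t$. At $s^i$, student $i$ weakly prefers $\mu(i)$ to every available option, and $\|s^i-\sigma(\mu)\|_\infty\le\rho/n+\delta$. This proves (i).

Under peer-smoothness, replacing $s^i$ by $\sigma(\mu)$ changes each utility by at most $\alpha(\rho/n+\delta)$. So every gain is at most $2\alpha(\rho/n+\delta)$. There are finitely many matchings, so one of them works for a sequence $\delta\to0$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Give every college $n$ seats, so that a student can move to any college. Let every option other than $c_1$ and $c_2$ have utility $-2$. Utilities for $c_1$ and $c_2$ will lie in $[-1,1]$, so a student assigned elsewhere gains at least $1$. We may therefore consider only matchings into $\{c_1,c_2\}$. Students not described below have zero attributes and utility $0$ for both colleges.

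For (i), give student $1$ the attributes $(1,0,\dots,0)$ and utility $-s_{c,1}$ for $c\in\{c_1,c_2\}$, and let $\X$ be the segment from $0$ to her attributes. Wherever she is assigned, she gains $1/n$ by switching. This also proves (ii) for $L\le30$.

For $L\ge31$, put $m=\lfloor L/31\rfloor$ and $k=L-m$. Then $m\ge L/62$, $k\ge30m$, and $k\ge30L/31$. Let $G$ be a $k\times m$ matrix of independent uniform signs, and fix $y\in\{\pm1\}^m$. Each $(Gy)_i$ has second moment $m$ and fourth moment at most $3m^2$. By the Paley--Zygmund inequality, $|(Gy)_i|\ge\sqrt m/2$ with probability at least $3/16$. By the Chernoff bound, the probability that fewer than $3k/32$ rows have this property is at most $e^{-3k/128}<2^{-m}$. A union bound over $y$ gives a matrix $G$ such that
\[
\|Gy\|_1\ge3k\sqrt m/64\qquad\text{for all }y\in\{\pm1\}^m .
\]

Let $\X=[-1,1]^L$, and let $A$ be the skew-symmetric $L\times L$ matrix
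\[
A=\begin{pmatrix}0&G\\-G^\top&0\end{pmatrix}.
\]
For $i\le L$, student $i$ has the $i$th column of $A$ as her attributes, and has utility $s_{c,i}$ for $c\in\{c_1,c_2\}$. Encode the assignment of these students by $z\in\{\pm1\}^L$, with $z_i=1$ for $c_1$. Then $s_{c_1}-s_{c_2}=Az/n$, and student $i$ gains $-z_i(Az)_i/n$ by switching. These numbers sum to zero, because $z^\top Az=0$. The positive ones therefore sum to $\|Az\|_1/(2n)\ge3k\sqrt m/(128n)$. So some student gains at least
\[
\frac{3k\sqrt m}{128Ln}\ge\frac{3}{128}\cdot\frac{30}{31}\cdot\frac{\sqrt{L/62}}{n}\ge\frac{\sqrt L}{400n}.\qedhere
\]
\end{proof}

\subsection{Additional Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Utilities are continuous in $s$, so Corollary~\ref{cor:mix} gives (i). If $\|\beta^\theta\|_1\le\alpha$, they are $\alpha$ peer-smooth, so Theorem~\ref{thm:finite} gives (ii).

For (iii), fix a set of at most $(2Mn+1)^{JL}$ points of $\X^\C$ such that every point of $\X^\C$ is within $1/n$ of one of them. Given a matching $\mu$ as in (ii), let $t$ be a point of this set within $1/n$ of $\sigma(\mu)$. Every student who blocks $\mu$ has two distinct options $a,b$ with
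\begin{equation}\label{eq:near}
|u^\theta(a;t)-u^\theta(b;t)|\le2\alpha(\rho+1)/n .
\end{equation}
Let $\bar f$ bound the densities of the shocks. For fixed $t$, a sampled student satisfies \eqref{eq:near} for some pair with probability at most $\Lambda/n$, where $\Lambda=2J(J+1)\alpha(\rho+1)\bar f$. So the probability that at least $k$ students do so, at some common point $t$ of the set, is at most $(2Mn+1)^{JL}\Lambda^k/k!$.

Take $k=\lceil(JL+2)\log n/\log\log n\rceil$. Then $\log(k!/\Lambda^k)=(JL+2+o(1))\log n$, so this probability is below $1/n$ for large $n$.
\end{proof}

\section{Omitted Calculations}\label{app:calc}

\subsubsection*{Nonexistence in Example~\ref{ex:sampled}}

Let $N(y)$ be the number of sampled students with $\zeta^\theta>y$, and put $y_k^\pm=(k\pm\frac14)/n$. A $1/(4n)$-stable matching leaves nobody unmatched. If it assigns $k$ students to $c_1$, they all have $\zeta^\theta>y_k^-$, and the others all have $\zeta^\theta<y_k^+$. Hence the event
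\[
E_k=\{N(y_k^+)\le k\le N(y_k^-)\}
\]
occurs for some $k$.

By Hoeffding's inequality, the events with $|2k-n|>n^{3/5}$ have total probability $o(1)$. For the remaining $k$, the event $E_k$ means that either $N(y_k^+)=k$ or the $k$th largest taste lies in $(y_k^-,y_k^+]$. Thus
\[
\Pr(E_k)=\Pr\{\mathrm{Bin}(n,1-y_k^+)=k\}+\int_{y_k^-}^{y_k^+}n\Pr\{\mathrm{Bin}(n-1,1-y)=k-1\}\,dy .
\]
By the de Moivre--Laplace theorem, uniformly in these $k$ and $y$, both binomial probabilities equal
\[
(1+o(1))\sqrt{\frac{2}{\pi n}}\;e^{-2(2k-n)^2/n}.
\]
The sum of this expression over $k$ tends to $1/2$. The interval of integration has length $1/(2n)$. Therefore $\sum_k\Pr(E_k)\to\frac12+\frac14=\frac34$, and with probability at least $1/4-o(1)$ no $E_k$ occurs.

\end{document}
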